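# Induced matchings in graphs of bounded degree: Joos's conjecture and the exact bound for connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos proved that a graph of order $n$ and maximum degree $\Delta\ge1000$ without isolated vertices has an induced matching with at least $n/B$ edges, where $B=(\lceil\Delta/2\rceil+1)(\lfloor\Delta/2\rfloor+1)$. He conjectured the same bound for connected graphs with $\Delta\ge3$, apart from two exceptions. We prove the bound for all $\Delta\ge5$, which completes the proof of the conjecture. For connected graphs and $\Delta\ge6$ we improve it to $(n-1)/(B-1)$, which is best possible for every $n$, and we determine all cases of equality. For triangle-free graphs we gain a logarithmic factor.

## 1. Introduction

All graphs are finite and simple. We write $|G|$ for the order of $G$, and $\nu_s(G)$ for the largest size of an induced matching in $G$. For an integer $\Delta$, put
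$$B=\Big(\Big\lceil\frac\Delta2\Big\rceil+1\Big)\Big(\Big\lfloor\frac\Delta2\Big\rfloor+1\Big)=\max_{q\in\mathbb Z}\,q(\Delta+2-q),\qquad b=B-1 .$$
Call $q$ *optimal* if it attains this maximum, that is, if $q\in\{\lfloor\Delta/2\rfloor+1,\lceil\Delta/2\rceil+1\}$. A *basic graph* arises from a clique of optimal order $q$ by attaching $\Delta+1-q$ leaves to each vertex. It has $B$ vertices and $\nu_s=1$.

### Previous results

Joos [1] proved that $\nu_s(G)\ge |G|/B$ for every graph $G$ of maximum degree $\Delta\ge1000$ without isolated vertices. He remarked that the threshold can be lowered to $200$ with more effort. He conjectured the bound for every connected graph of maximum degree $\Delta\ge3$, with two exceptions:

- $K_{3,3}^+$, obtained from $K_{3,3}$ by subdividing one edge;
- $C_5^2$, obtained from $C_5$ by replacing each vertex by an independent set of order two.

The case $\Delta=3$ is a theorem of Joos, Rautenbach and Sasse [3]. The case $\Delta=4$ is due to Joos and Nguyen [2]. To my knowledge, the conjecture was open for all degrees from $5$ up to Joos's threshold.

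### New results

**Theorem 1.** *Let $\Delta\ge5$. Every graph $G$ of maximum degree at most $\Delta$ without isolated vertices satisfies $\nu_s(G)\ge |G|/B$. An induced matching of at least this size can be found in polynomial time.*

Together with [2] and [3], this proves Joos's conjecture in full.

For $\Delta\ge6$ we prove a stronger bound, which also improves [1] in the range $\Delta\ge1000$. Let $\mathcal E$ be the family of connected graphs of maximum degree at most $\Delta$ whose vertex set has a partition into an independent set $W$ and cliques $Q_1,\dots,Q_k$, with $k\ge0$, such that:

- each $Q_i$ has optimal order, and all its vertices have degree $\Delta$;
- each edge not inside some $Q_i$ is a bridge with an end in $W$.

Thus $\mathcal E$ consists of $K_1$ and the graphs obtained by gluing basic graphs at their leaves in a tree-like way, respecting the degree bound.

**Theorem 2.** *Let $\Delta\ge6$. Every connected graph $G$ of maximum degree at most $\Delta$ satisfies*
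$$\nu_s(G)\ge\frac{|G|-1}{B-1},$$
*with equality if and only if $G\in\mathcal E$.*

A chain of $k$ basic graphs glued at leaves has $bk+1$ vertices and $\nu_s=k$. Its connected induced subgraphs show that, for **every** $n$, the minimum of $\nu_s$ over connected graphs of order $n$ and maximum degree at most $\Delta$ is exactly $\lceil (n-1)/(B-1)\rceil$.

Theorem 2 also shows that, for $\Delta\ge6$, equality holds in Theorem 1 exactly when every component is basic. This fails for $\Delta=5$: the blow-up of $C_5$ with parts of orders $2,2,2,3,3$ in cyclic order has $12=B$ vertices and $\nu_s=1$.

Joos [1] also constructed graphs of arbitrarily large girth with $\nu_s(G)=O(|G|\log\Delta/\Delta^2)$. We prove a lower bound of this order, assuming only that there are no triangles.

**Theorem 3.** *Every triangle-free graph $G$ of maximum degree at most $\Delta$ without isolated vertices satisfies $\nu_s(G)\ge(4-o(1))\,|G|\ln\Delta/\Delta^2$, where $o(1)\to0$ as $\Delta\to\infty$.*

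### Method and notation

As in [1, 2, 3], we select an edge, delete its neighbourhood and the resulting isolated vertices, and use induction. Two further ingredients remove the need for large $\Delta$. A symmetrization in the spirit of Zykov [5] reduces the problem to two kinds of graphs, one of which is easy to handle. For the other kind, we find a good edge by averaging over the edges at a vertex of minimum degree. The proofs of Theorems 1 and 2 are self-contained. Theorem 3 uses a theorem of Shearer [4].

A *leaf* is a vertex of degree $1$. Distinct vertices are *twins* if they have the same open neighbourhood. For an edge $uv$, let $S(uv)=N(u)\cup N(v)$, let $I(uv)$ be the set of isolated vertices of $G-S(uv)$, and put
$$D(uv)=S(uv)\cup I(uv),\qquad \mu(G)=\min_{e\in E(G)}|D(e)|.$$
For every edge $e$, the graph $G-D(e)$ has no isolated vertices, and
$$\nu_s(G)\ge\nu_s(G-D(e))+1.\tag{1}$$

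## 2. Symmetrization and coronas

Suppose that $\emptyset\ne N(x)\subsetneq N(z)$. Then $x$ and $z$ are nonadjacent. Let $G_{z\to x}$ be obtained by deleting all edges from $z$ to $N(z)\setminus N(x)$. In this graph $x$ and $z$ are twins. An induced matching covers at most one of two twins, and we may replace $z$ by $x$ in it. Hence
$$\nu_s(G_{z\to x})=\nu_s(G-z)\le\nu_s(G).\tag{2}$$

A *corona* is a graph obtained from a nonempty connected graph $F$ by attaching at least one new leaf to each vertex of $F$. A graph is *reduced* if it has minimum degree at least $2$ and has no vertices $x,z$ with $N(x)\subsetneq N(z)$.

**Lemma 4.** *Let $G$ be connected with $|G|\ge2$. Suppose that whenever $N(x)\subsetneq N(z)$, the vertex $z$ is adjacent to a leaf. Then $G$ is a corona or is reduced.*

*Proof.* If $G$ has no leaf, it is reduced. The graph $K_2$ is a corona. In the remaining case, the non-leaves induce a connected graph $F$, and some vertex of $F$ is adjacent to a leaf.

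If $v\in V(F)$ is adjacent to a leaf $x$, and $z$ is a neighbour of $v$ in $F$, then $N(x)=\{v\}\subsetneq N(z)$. So $z$ is also adjacent to a leaf. By connectivity, every vertex of $F$ is adjacent to a leaf. ∎

**Lemma 5.** *Let $\beta>0$, and let $\mathcal G$ be a class of graphs closed under taking subgraphs. Among the graphs in $\mathcal G$ without isolated vertices that satisfy $|G|>\beta\nu_s(G)$, let $G$ minimize $|G|+|E(G)|$. Then $G$ is a corona, or $G$ is reduced and $\mu(G)>\beta$.*

*Proof.* Order and $\nu_s$ are additive over components, so $G$ is connected. Minimality and (1) give $\mu(G)>\beta$.

Suppose that $N(x)\subsetneq N(z)$ and that $z$ is adjacent to no leaf. Then $G_{z\to x}$ has no isolated vertices, and by (2) it contradicts minimality. Now apply Lemma 4. ∎

Let $G$ be a corona over $F$ with maximum degree at most $\Delta$. Choosing one pendant edge at each vertex of an independent set of $F$ gives an induced matching. Writing $\alpha$ for the independence number, we therefore have
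$$\nu_s(G)\ge\alpha(F),\qquad |G|\le\sum_{x\in V(F)}\big(\Delta+1-d_F(x)\big).\tag{3}$$

**Lemma 6.** *Let $\Delta\ge2$. A corona $G$ of maximum degree at most $\Delta$ satisfies $|G|\le b\,\nu_s(G)+1$, with equality only if $G$ is basic.*

*Proof.* We use the minimum-degree greedy procedure familiar from proofs of Turán's theorem. Put $F_1=F$. While $F_i$ is nonempty, choose a vertex $v_i$ of minimum degree in $F_i$, and set
$$P_i=N_{F_i}[v_i],\qquad p_i=|P_i|,\qquad F_{i+1}=F_i-P_i.$$
This gives a partition $P_1,\dots,P_k$ of $V(F)$. The vertices $v_i$ are independent, so $k\le\nu_s(G)$.

Let $s$ be the number of edges between different parts. Since $F$ is connected, $s\ge k-1$. Each $x\in P_i$ has $d_{F_i}(x)\ge p_i-1$, and $d_F(x)-d_{F_i}(x)$ counts its neighbours in earlier parts. So (3) gives
$$|G|\le\sum_{i=1}^k p_i(\Delta+2-p_i)-s\le Bk-(k-1)=bk+1.\tag{4}$$

Suppose that $|G|=b\,\nu_s(G)+1$. Then $k=\nu_s(G)$, $s=k-1$, and every $p_i$ is optimal. Also, every vertex of $F$ has degree $\Delta$ in $G$, and $d_F(x)=p_1-1$ for all $x\in P_1$.

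The edges between parts form a tree on the parts. Root it at $P_1$. If $P_1$ is not a clique, choose two nonadjacent vertices in it. In every other part, choose a vertex not incident with the edge to the parent part; this is possible since $p_i\ge2$. We obtain $k+1$ independent vertices, contrary to (3).

So $P_1$ is a clique, and hence a component of $F$. Thus $V(F)=P_1$ and $G$ is basic. ∎

## 3. Reduced graphs

This section proves the following.

**Proposition 7.** *Let $G$ be a reduced graph of maximum degree at most $\Delta$.*

*(a) If $\Delta\ge6$, then $\mu(G)\le B-1$.*

*(b) If $\Delta=5$ and $G$ is not $5$-regular, then $\mu(G)\le12$.*

Throughout the section, $G$ is reduced, with maximum degree at most $\Delta$ and minimum degree $\delta$.

### 3.1. Averaging at a vertex

Fix a vertex $u$ of degree $\delta$, and put $A=N(u)$ and $R=G-N[u]$. For $z\in V(R)$, define
$$C(z)=N(z)\cap A,\qquad T(z)=\{v\in A: z\in I(uv)\},$$
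and let $c(z)=|C(z)|$, $t(z)=|T(z)|$ and $r(z)=d_R(z)$. Thus $d(z)=c(z)+r(z)$. Unlabelled sums are over $V(R)$.

For $v\in A$, the set $D(uv)$ consists of $N[u]$ and the vertices $z$ of $R$ with $v\in C(z)\cup T(z)$. Since $C(z)\cap T(z)=\emptyset$,
$$\delta\,\mu(G)\le\sum_{v\in A}|D(uv)|=\delta(\delta+1)+\sum (c+t),\qquad \sum c\le\delta(\Delta-1).\tag{5}$$

We use four facts.

- **(F1)** $t(z)\le\delta-c(z)\le r(z)$.
- **(F2)** If $yz\in E(R)$, then $T(z)\subseteq C(y)$. Indeed, for $v\in T(z)$ we have $y\in N(u)\cup N(v)$, and $y\notin N(u)$.
- **(F3)** If $t(z)>0$, then $c(z)>0$. Otherwise $N(z)\subseteq N(v)\setminus\{u\}$ for $v\in T(z)$, which is impossible in a reduced graph.
- **(F4)** $r(z)=0$ if and only if $z$ is a twin of $u$. In that case $c(z)=\delta$ and $t(z)=0$.

By (F1) and (F3), $t(z)\le(\delta-1)c(z)$ for every $z$. So (5) gives
$$\mu(G)\le\delta\Delta+1.\tag{6}$$

**Lemma 8.** *If $\delta\ge3$, then*
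$$\mu(G)\le\delta+\Delta+\lambda(\Delta-1),\qquad\text{where }\lambda=\max\Big\{1,\frac{\Delta+2}{\delta+3}\Big\}.$$

*Proof.* By (5), it suffices to show that $\sum(\lambda c-t)\ge0$. Isolated vertices of $R$ contribute positively, by (F4). Distribute the contribution of each other vertex equally over its edges in $R$. It then suffices to prove, for each $yz\in E(R)$, that
$$\frac{\lambda c(y)-t(y)}{r(y)}+\frac{\lambda c(z)-t(z)}{r(z)}\ge0.\tag{7}$$

Write $p=c(y)$ and $q=c(z)$, and assume $p\ge q$. By (F2), $t(y)\le q$ and $t(z)\le p$. If $q=0$, then $t(y)=t(z)=0$, using (F3), and (7) holds. So let $q\ge1$, and put
$$k=p-q,\qquad s=r(y)-r(z),\qquad P=p\,r(z)+q\,r(y).$$
After multiplication by $r(y)r(z)$, the left side of (7) is at least
$$(\lambda p-q)r(z)+(\lambda q-p)r(y)=(\lambda-1)P-ks.$$

We may therefore assume $k,s\ge1$. Since $k+s=d(y)-d(z)\le\Delta-\delta$, we have $\lambda-1\ge(k+s-1)/(\delta+3)$. It remains to show that
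$$(k+s-1)P\ge ks(\delta+3).\tag{8}$$
Using $r(z)\ge\delta-q$, we get
$$P=(p+q)r(z)+qs\ \ge\ k\delta+q(2\delta-p-q)+s.$$
Also $2\delta-p-q\ge k$, since $p\le\delta$.

Suppose $k=1$. Then $q(2\delta-p-q)\ge2$: this is clear if $q\ge2$, and for $q=1$ the expression equals $2\delta-3$. Thus $P\ge\delta+3$, and (8) follows.

Suppose $k\ge2$. Then $P\ge k(\delta+1)+s$, so the left side of (8) minus the right side is at least
$$k(k-1)(\delta+1)+s^2-(k+1)s\ \ge\ 4k(k-1)-\frac{(k+1)^2}{4}\ >\ 0.\qquad∎$$

### 3.2. Nearly regular graphs

In this subsection assume that $\Delta-\delta\le1$. Put $\Phi=\sum(c-t)$, and for $yz\in E(R)$ put
$$\sigma(yz)=\frac{c(y)-t(y)}{r(y)}+\frac{c(z)-t(z)}{r(z)}.$$
By (F4),
$$\Phi=\delta\cdot\#\{\text{twins of }u\}+\sum_{e\in E(R)}\sigma(e).\tag{9}$$

**Lemma 9.** *Every edge $e$ of $R$ has $\sigma(e)\ge0$. If $\sigma$ vanishes on all edges of $R$, then the following hold.*

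*(i) For each $yz\in E(R)$, we have $c(y)=c(z)$ or $r(y)=r(z)$.*

*(ii) Each component of $R$ that has an edge and a neighbour in $A$ is bipartite. On its two sides $Y$ and $Z$, the function $C$ takes constant values $C_Y$ and $C_Z$, which are nonempty and disjoint.*

*Proof.* We have
$$r(y)r(z)\sigma(yz)=\big(c(z)-t(y)\big)r(z)+\big(c(y)-t(z)\big)r(y)-\big(c(y)-c(z)\big)\big(r(y)-r(z)\big).$$
The first two terms are nonnegative by (F2). The integers $c(y)-c(z)$ and $r(y)-r(z)$ have sum $d(y)-d(z)\in\{-1,0,1\}$, so their product is at most $0$. Hence $\sigma(yz)\ge0$. Equality forces (i), and also $T(z)=C(y)$ and $T(y)=C(z)$.

Suppose that equality holds on every edge. Then two vertices with a common neighbour in $R$ have the same set $C$, and adjacent vertices have disjoint sets $C$. Moreover, if $yz\in E(R)$ and $c(y)>0$, then $t(z)>0$, so $c(z)>0$ by (F3). These statements imply (ii). ∎

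**Lemma 10.** *If $\delta\ge3$ and $\Delta-\delta\le1$, then $\mu(G)\le\delta+2\Delta-2$.*

*Proof.* Suppose that $\mu(G)\ge\delta+2\Delta-1$. Then (5) gives $2\delta(\Delta-1)\le2\sum c-\Phi$. As $\Phi\ge0$, we get $\sum c=\delta(\Delta-1)$ and $\Phi=0$. So every vertex of $A$ has exactly $\Delta-1$ neighbours in $R$, the vertex $u$ has no twin, and $\sigma$ vanishes. Since $u$ was an arbitrary vertex of degree $\delta$, no vertex of degree $\delta$ has a twin.

Let $K$ be a component of $R$ with a neighbour in $A$. It has an edge by (F4), so it has sides $Y,Z$ as in Lemma 9(ii). Each $y\in Y$ has a neighbour $z\in Z$. By (F1) and Lemma 9(i),
$$|Z|\ge r(y)\ge\delta-\min\{c(y),c(z)\}\ge\delta/2.$$
Likewise $|Y|\ge\delta/2>1$. If $|Z|=\delta/2$, then $|C_Y|=|C_Z|=\delta/2$ and every vertex of $Y$ has neighbourhood $Z\cup C_Y$. These vertices would be twins of degree $\delta$. Hence every side of every such component has more than $\delta/2\ge(\Delta-1)/2$ vertices.

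The $\Delta-1$ neighbours in $R$ of a vertex of $A$ form a union of sides, so they form exactly one side. Thus $|Y|=|Z|=\Delta-1$, and $u$ is the only vertex outside
$$X=Y\cup Z\cup C_Y\cup C_Z$$
with a neighbour in $X$. For every edge $e$ of $K$, we have $S(e)\subseteq X$, and so $D(e)\subseteq X\cup\{u\}$. Therefore
$$\delta+2\Delta-1\le|D(e)|\le2\Delta-1+|C_Y|+|C_Z|\le\delta+2\Delta-1.$$

It follows that $|C_Y|+|C_Z|=\delta$, and that $V(K)\subseteq D(e)$ for every edge $e$ of $K$. So $K$ has no induced matching of size two, and the sets $N_K(y)$, for $y\in Y$, form a chain under inclusion. Their union is $Z$, so some $y\in Y$ is adjacent to all $\Delta-1$ vertices of $Z$. This forces $|C_Y|\le1$. Likewise $|C_Z|\le1$, so $\delta\le2$, a contradiction. ∎

The next lemma gains one more unit for $6$-regular graphs. This gain is needed only for the case $\Delta=6$ of Theorem 2.

**Lemma 11.** *Every $6$-regular graph $G$ has $\mu(G)\le15$.*

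*Proof.* Take $\Delta=\delta=6$, and suppose that $\mu(G)\ge16$. For every choice of $u$, (5) gives $2\sum c-\Phi\ge54$. Hence
$$27\le\sum c\le30,\qquad \Phi\le6.\tag{10}$$

*Step 1: $G$ has no $K_{3,5}$ subgraph.* Suppose that $u,z_1,z_2$ have five common neighbours. If some $z_i$ lies in $A$, then $A$ spans at least five edges, so $\sum c\le20$, contrary to (10). Thus $z_1,z_2\in V(R)$ and $c(z_i)\ge5$.

If $c(z_i)=6$, then $z_i$ contributes $6$ to (9). If $c(z_i)=5$, then $z_i$ has a unique neighbour $y$ in $R$, and $(c(z_i)-t(z_i))/r(z_i)\ge4$. By (F1) and (F3), $(c(y)-t(y))/r(y)>-1$. So $\sigma(z_iy)>3$. If $z_1$ and $z_2$ give the same edge of $R$, that edge has $\sigma\ge8$. In all cases $\Phi>6$, a contradiction.

*Step 2: $G$ has no twins.* Suppose that $u$ has a twin $u'$. By (9) and (10), it has no other twin, and $\sigma$ vanishes. Since $\sum c>6$, there is a component with sides $Y,Z$ as in Lemma 9(ii). By regularity and Lemma 9(i), $|C_Y|=|C_Z|=j$ for some $j\le3$.

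A vertex of $C_Y$ is adjacent to all of $Y\cup\{u,u'\}$, so $6-j\le|Y|\le4$. The same bounds hold for $|Z|$. If $j=2$, then $Y$ and $Z\cup C_Y$ are the sides of a $K_{4,6}$. If $j=3$, then there is a $K_{3,5}$ between $C_Y$ and $Y\cup\{u,u'\}$. Both cases contradict Step 1.

*Step 3: a weighted count at $u$.* Define $w$ by the following table.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $w(i)$ | 0 | 3 | 7 | 9 | 11 | 15 | 18 |

We claim that, for every $u$,
$$\sum_z w(c(z))\,t(z)\le7\sum c\le210.\tag{11}$$

Call $z\in V(R)$ *special* if $t(z)\ge3$. By (F2), every vertex of $T(z)$ is adjacent to all of $N_R(z)\cup\{u\}$. So (F1) and Step 1 show that a special vertex $z$ has $c(z)=t(z)=r(z)=3$ and $T(z)=A\setminus C(z)$. Step 1 also shows that $N_R(z)$ is exactly the set of common neighbours of $T(z)$ in $R$. Thus $C(z)$ determines $N(z)$. By Step 2, distinct special vertices have distinct sets $C$.

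Give each $z\in V(R)$ the charge $7c(z)-w(c(z))t(z)$. Special vertices have charge $-6$. A non-special vertex with $c=0,1,2,3,4,5,6$ has charge at least $0,1,0,3,6,20,42$, respectively. Let each non-special vertex send $3$ to each special neighbour in $R$.

Each of the three neighbours $y$ in $R$ of a special vertex $z$ has $C(y)\supseteq T(z)$, with equality if $y$ is special. So at most one of them is special, and $z$ receives at least $6$.

A vertex $y$ that sends charge has $c(y)\ge3$. If $c(y)=3$, each special neighbour $z$ has $C(z)=A\setminus C(y)$, so $y$ sends only $3$. If $c(y)\ge4$, then $r(y)\le2$, so $y$ sends at most $6$. All final charges are nonnegative, which proves (11).

*Step 4: summing over $u$.* The left sides of (11), summed over all vertices $u$, give
$$\sum_{uv\in E(G)}\ \sum_{z\in I(uv)}\Big(w\big(|N(z)\cap N(u)|\big)+w\big(|N(z)\cap N(v)|\big)\Big).$$
In each term the two arguments of $w$ sum to at least $6$. Since $w$ is increasing and $w(i)+w(6-i)=18$, each term is at least $18$. There are $3|G|$ edges, and each has $|I(uv)|\ge16-12=4$. So the sum is at least $216|G|$, whereas (11) bounds it by $210|G|$. ∎

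### 3.3. Proof of Proposition 7

We have $B\ge(\Delta+1)(\Delta+3)/4$. This gives $B\ge2\Delta+2$ for $\Delta\ge5$, and $B\ge3\Delta-1$ for $\Delta\ge7$. For $\Delta=6$ we have $B=16=3\Delta-2$.

*Case $\delta=2$.* By (6), $\mu(G)\le2\Delta+1\le B-1$.

*Case $3\le\delta\le\Delta-2$.* By Lemma 8, $\mu(G)\le h(\delta)$, where
$$h(x)=x+\Delta+\frac{(\Delta-1)(\Delta+2)}{x+3}.$$
If $\Delta=5$, then $\delta=3$ and $h(3)=38/3<13$. If $\Delta\ge6$, then $\Delta^2-2\Delta-23>0$, so
$$h(3)=\frac{\Delta^2+7\Delta+16}{6}<\frac{(\Delta+1)(\Delta+3)}4\le B.$$
Also $h(\Delta-1)=3\Delta-2\le B$. Since $h$ is convex on $[3,\Delta-1]$, we get $h(\delta)<B$.

*Case $\delta=\Delta-1$.* By Lemma 10, $\mu(G)\le3\Delta-3$. This equals $12$ for $\Delta=5$, and is at most $B-1$ for $\Delta\ge6$.

*Case $\delta=\Delta\ge6$.* For $\Delta\ge7$, Lemma 10 gives $\mu(G)\le3\Delta-2\le B-1$. For $\Delta=6$, use Lemma 11. ∎

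## 4. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Let $G$ be a counterexample minimizing $|G|+|E(G)|$. By Lemma 6, it is not a corona. By Lemma 5, it is reduced and $\mu(G)>B$. By Proposition 7, $\Delta=5$ and $G$ is $5$-regular.

For any vertex $x$, the graph $G-x$ has no isolated vertices. Minimality gives
$$|G|-1\le12\,\nu_s(G-x)\le12\,\nu_s(G).$$
A $5$-regular graph has even order. Hence $|G|\le12\,\nu_s(G)$, a contradiction.

For the algorithm, treat components separately. For a connected graph $G$, apply the first available rule.

1. If $N(x)\subsetneq N(z)$ and $z$ is adjacent to no leaf, recurse on $G_{z\to x}$. If the resulting matching covers $z$, replace $z$ by $x$.
2. If $G$ is a corona, run the greedy procedure of Lemma 6. By (4), it gives $k\ge|G|/B$ edges.
3. If $\Delta=5$ and $G$ is $5$-regular, delete any vertex and recurse. By parity, the resulting matching is large enough.
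4. Choose an edge $e$ with $|D(e)|\le B$, recurse on $G-D(e)$, and add $e$.

The edge in rule 4 exists by Lemma 4 and Proposition 7. Each rule takes polynomial time apart from the recursive call, and each removes at least one edge. ∎

**Proof of Theorem 3.** Fix $\varepsilon>0$, let $\Delta$ be large, and put $\beta=(1+\varepsilon)\Delta^2/(4\ln\Delta)$. By Lemma 5, it suffices to show that $\mu(G)\le\beta$ for reduced graphs and that $|G|\le\beta\nu_s(G)$ for triangle-free coronas.

For a reduced graph, use (6) if $\delta\le\sqrt\Delta$, and Lemma 8 otherwise. In both cases $\mu(G)\le\Delta^{3/2}+2\Delta\le\beta$.

Let $G$ be a corona over a triangle-free graph $F$ of average degree $d$. By (3),
$$\frac{|G|}{\nu_s(G)}\le(\Delta+1-d)\frac{|F|}{\alpha(F)}.$$
If $d\le\Delta/\ln^2\Delta$, Turán's bound $\alpha(F)\ge|F|/(d+1)$ makes this at most $(\Delta+1)(d+1)\le\beta$.

Otherwise we use Shearer's theorem [4]: a triangle-free graph $F$ of average degree $d>1$ satisfies $\alpha(F)\ge|F|(d\ln d-d+1)/(d-1)^2$. It gives
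$$\frac{|G|}{\nu_s(G)}\le\frac{d(\Delta+1-d)}{\ln d-1}\le\frac{(\Delta+1)^2}{4(\ln\Delta-2\ln\ln\Delta-1)}\le\beta.\qquad∎$$

## 5. Proof of Theorem 2

Let $\Delta\ge6$. A graph $J\in\mathcal E$, with partition $W,Q_1,\dots,Q_k$, has the following properties.

- **(E1)** $|J|=bk+1$ and $\nu_s(J)=k$. Indeed, contracting the cliques $Q_i$ gives a tree with $k+|W|$ vertices and $\sum_i(B-|Q_i|)$ edges, which determines $|J|$. Every edge meets some $Q_i$, an induced matching has at most one edge meeting each $Q_i$, and one edge from each $Q_i$ gives an induced matching.
- **(E2)** Every vertex of degree less than $\Delta$ lies in $W$. Every cycle lies inside some $Q_i$. So a vertex of $W$ has at most one neighbour in each $Q_i$, and it is a cut vertex if its degree is at least $2$.
- **(E3)** If a set $X$ contains at most two vertices of each $Q_i$, then some induced matching consists of one edge inside each $Q_i$ and avoids $X$. This holds because $|Q_i|\ge4$.
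- **(E4)** Glue members of $\mathcal E$ at a single vertex that has degree less than $\Delta$ in each of them. If the result has maximum degree at most $\Delta$, then it belongs to $\mathcal E$.

**Lemma 12.** *Let $J\in\mathcal E$, and let $x$ be a leaf of $J$ with neighbour $v$. Let $G$ be a connected graph of maximum degree at most $\Delta$ with a vertex $z$ such that $G-z=J-x$. If $\nu_s(G)\le\nu_s(J)$, then $N_G(z)=\{v\}$.*

*Proof.* Every vertex of $\bigcup_i Q_i$ other than $v$ has degree $\Delta$ in $J-x$. So $\emptyset\ne N_G(z)\subseteq W\cup\{v\}$. If $z$ has a neighbour $y\in W$, apply (E3) with $X=N_J(y)\cup\{v\}$ and add the edge $zy$. This gives an induced matching of $G$ of size $\nu_s(J)+1$, a contradiction. ∎

By (E1), Theorem 2 is equivalent to the following statement: every connected graph $G$ of maximum degree at most $\Delta$ with
$$|G|\ge b\,\nu_s(G)+1\tag{12}$$
belongs to $\mathcal E$. Let $G$ be a counterexample to this statement minimizing $|G|+|E(G)|$. Since $K_1\in\mathcal E$, we have $|G|\ge2$.

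**Claim 1.** *Let $K$ be a connected induced subgraph with $|K|\ge2$ such that $L=G-V(K)$ is nonempty and connected. Then $|K|\le b\,\nu_s(K)$.*

Suppose not. By minimality, $K\in\mathcal E$. Let $k=\nu_s(K)\ge1$, so that $|K|=bk+1$. Let $U$ be the nonempty set of vertices of $K$ with a neighbour in $L$. By (E2), $U$ is disjoint from the cliques $Q_i$ of $K$.

For $x\in U$, let $G_x=G[V(L)\cup\{x\}]$. This graph is connected. Applying (E3) in $K$ with $X=N_K(x)$ gives an induced matching of size $k$ with no vertex in, or adjacent to, $G_x$. Therefore $\nu_s(G)\ge\nu_s(G_x)+k$, and
$$|G_x|=|G|-bk\ge b\,\nu_s(G_x)+1.$$
By minimality, $G_x\in\mathcal E$. In $G_x$, the vertex $x$ has degree less than $\Delta$ and is not a cut vertex. By (E2), it is a leaf of $G_x$, and its neighbour $v$ has degree $\Delta$ in $G_x$.

Suppose that $U$ contains another vertex $z$. The graphs $G_x,G_z\in\mathcal E$ have the same order, so they have the same $\nu_s$ by (E1). Lemma 12 shows that $z$ is adjacent to $v$. Then $d_G(v)>\Delta$, which is impossible.

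Hence $U=\{x\}$, and $G$ arises by gluing $K$ and $G_x$ at $x$. By (E4), $G\in\mathcal E$, a contradiction.

**Claim 2.** *Every cut vertex $z$ of $G$ is adjacent to a leaf.*

Suppose not. Then Claim 1 applies to every component $K_i$ of $G-z$. With (12), it gives
$$|G|-1=\sum_i|K_i|\le b\sum_i\nu_s(K_i)\le b\,\nu_s(G)\le|G|-1.$$
So $|K_i|=b\,\nu_s(K_i)$ for each $i$, and $\nu_s(G)=\sum_i\nu_s(K_i)$.

Put $G_i=G[V(K_i)\cup\{z\}]$. The vertex $z$ has degree less than $\Delta$ in $G_i$. For each $i$, one of two cases holds:

1. $\nu_s(G_i)=\nu_s(K_i)$. Then $G_i\in\mathcal E$ by minimality.
2. $\nu_s(G_i)=\nu_s(K_i)+1$. Then every maximum induced matching of $G_i$ covers $z$.

In both cases, $K_i$ has an induced matching $M_i$ of size $\nu_s(K_i)$ that avoids $N(z)$. In the first case use (E3). In the second, remove the edge at $z$ from a maximum induced matching of $G_i$.

If the second case holds for some $j$, combine a maximum induced matching of $G_j$ with all $M_i$ for $i\ne j$. This gives an induced matching of size $\nu_s(G)+1$, which is impossible. So every $G_i$ belongs to $\mathcal E$. By (E4), so does $G$, a contradiction.

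**Claim 3.** *If $N(x)\subsetneq N(z)$, then $z$ is a cut vertex.*

Otherwise $J=G_{z\to x}$ is connected. By (2), it satisfies (12), so $J\in\mathcal E$ by minimality. By (E1) and (12),
$$\nu_s(G)\le(|G|-1)/b=\nu_s(J).$$
The nonadjacent vertices $x$ and $z$ are twins in $J$. By (E2), they cannot lie on a common cycle, so they are leaves of $J$. Since $G-z=J-z$, Lemma 12 gives $N_G(z)=N_J(z)=N_G(x)$, a contradiction.

**Conclusion.** By Claims 2 and 3 and Lemma 4, $G$ is a corona or is reduced. If it is a corona, then Lemma 6 and (12) show that it is basic, contrary to $G\notin\mathcal E$.

So $G$ is reduced, and Proposition 7(a) gives an edge $e$ with $|D(e)|\le b$. Let $K$ be a component of $G-D(e)$. Then $K$ is a component of $G-S(e)$ with at least two vertices. The graph $G-V(K)$ is connected, because $G[S(e)]$ is connected and every component of $G-S(e)$ has a neighbour in $S(e)$. Hence Claim 1 applies to every such $K$. Together with (1), it gives
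$$|G|\le b+b\,\nu_s(G-D(e))\le b\,\nu_s(G).$$
This contradicts (12) and proves Theorem 2. ∎
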